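\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Matrix completion from arbitrary patterns]{Sharp bounds for low rank matrix completion from arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee gave an asymptotic criterion for the stable completion of low rank matrices from dense deterministic patterns, and asked for a theory that is non-asymptotic and covers exact data and sparse patterns. This paper provides one. For every pattern and every noise level, the worst case error in completing a bounded matrix of rank $r$ is determined, up to a factor $2^{r+o(r)}$, by the rectangles that contain few revealed entries. For exact data only the largest rectangle with no revealed entry matters. The base $2$ is optimal. Consequently, if that rectangle occupies a fraction $h$ of the matrix, approximate completion is always possible up to rank $(\frac12-o(1))\log_2(1/h)$, and the constant $\frac12$ is sharp. A version for unbounded matrices and a correction to the graphon criterion are also obtained.
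\end{abstract}

\maketitle

\section{Introduction}
Most of what is known about completing a low rank matrix rests on the assumption that the revealed entries sit at random locations, as in the work of Cand\`es and Recht~\cite{cr09}. Chatterjee~\cite{chatterjee} asked which deterministic patterns allow every bounded matrix of low rank to be completed approximately. His main theorem concerns a sequence of patterns converging to a graphon $W$, and its criterion is that $W$ be nonzero almost everywhere.

That criterion says nothing about a matrix of a given size. It also excludes every sparse pattern, because it demands stability under perturbations that can overwrite any sparse set of entries. The first two open problems in~\cite{chatterjee} ask what happens when the revealed entries are exact, and what the right non-asymptotic statement is. The purpose of this paper is to find the criterion in both cases, with the optimal exponential dependence on the rank.

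There is one evident obstruction to completion. Suppose that $S$ is a set of rows, $T$ is a set of columns, and nothing in $S\times T$ is revealed. Then the zero matrix cannot be told apart from the indicator of $S\times T$, which has rank one. So if the largest such rectangle occupies a fraction $h$ of the matrix, a root mean square error of order $\sqrt h$ is unavoidable.

One might expect new obstructions to appear as the rank grows, since a matrix of rank $r$ can vanish on a complicated set. Our main result (Theorem~\ref{mainthm}) is that, up to a factor depending only on $r$, they do not. For every pattern, two matrices of rank at most $r$ with entries in $[-1,1]$ that agree on the revealed entries are within
\[
2^{r+o(r)}\sqrt h
\]
of each other in root mean square. The same holds for noisy data, once $h$ is modified to take nearly empty rectangles into account. We then show that the base $2$ cannot be lowered, even for exact data (Theorem~\ref{sharpthm}).

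Sections~\ref{notsec} and~\ref{defsec} contain notations and definitions, and Section~\ref{resultsec} contains the results. Earlier work is discussed in Section~\ref{litsec}, and some remaining questions in Section~\ref{opensec}. The proofs occupy the rest of the paper.

\section{Notations}\label{notsec}
Matrices are real unless stated otherwise, and the entries of $A$ are written $a_{ij}$. For an $m\times n$ matrix $A$, we write $\|A\|_F$, $\|A\|_*$ and $\|A\|_{op}$ for the Frobenius, nuclear and operator norms, and put
\[
\|A\|_{\bar F}:=\frac{\|A\|_F}{\sqrt{mn}},\qquad \|A\|_\infty:=\max_{i,j}|a_{ij}|.
\]
The entrywise product of $A$ and $B$ is $A\circ B$. The Euclidean norm of a vector $x$ is $|x|$, and $e(t):=e^{2\pi i t}$. The letter $C$ stands for a positive universal constant, which may change from line to line.

A \emph{pattern} is a matrix $P$ with entries in $\{0,1\}$, the ones marking the revealed entries. A \emph{rectangle} is a set $R=S\times T$, where $S$ is any set of rows and $T$ is any set of columns. Its area and its revealed area are
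\[
a(R):=\frac{|S||T|}{mn},\qquad a_P(R):=\frac1{mn}\sum_{(i,j)\in R}p_{ij}.
\]
We call $R$ a \emph{hole} of $P$ if $a_P(R)=0$.

\section{Definitions}\label{defsec}
The first definition measures how far apart two low rank matrices can be if they look alike on the revealed entries. We normalize the bound on the entries to be $1$; the general case follows by scaling.
\begin{defn}
For a pattern $P$, an integer $r\ge1$ and a number $\delta\ge0$, let $\omega_r(P,\delta)$ be the maximum of $\|A-B\|_{\bar F}$ over all matrices $A$ and $B$ of rank at most $r$, with entries in $[-1,1]$, such that $\|(A-B)\circ P\|_{\bar F}\le\delta$.
\end{defn}
This is the minimax error up to a factor of two. Indeed, suppose that the revealed entries of such an $A$ are observed with an error of $\bar F$ norm at most $\delta/2$. Any matrix of rank at most $r$ with entries in $[-1,1]$ that fits the data to this accuracy is within $\omega_r(P,\delta)$ of $A$. On the other hand, no estimator can guarantee an error below $\omega_r(P,\delta)/2$, since the data $\frac12(A+B)\circ P$ are compatible with both members of an extremal pair.

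The second definition involves only the pattern and the noise level.
\begin{defn}
Let $h(P)$ be the largest area of a hole of $P$. More generally, for $\delta\ge0$, let
\[
h(P,\delta):=\max_R\; a(R)\min\biggl\{1,\frac{\delta^2}{a_P(R)}\biggr\},
\]
where $R$ ranges over rectangles and the minimum is read as $1$ when $a_P(R)=0$. Thus $h(P,0)=h(P)$.
\end{defn}
For the comparison with~\cite{chatterjee} we need two notions from that paper.
\begin{defn}\label{stabledef}
A sequence of patterns $P_k$ \emph{admits stable recovery} if for all $K$, $L$ and $\ve>0$ there is $\delta=\delta(\ve,K,L)>0$ with the following property. Whenever $A_k$ and $B_k$ have rank at most $K$ and entries in $[-L,L]$, and $\limsup_k\|(A_k-B_k)\circ P_k\|_{\bar F}\le\delta$, we have $\limsup_k\|A_k-B_k\|_{\bar F}\le\ve$.
\end{defn}
An (asymmetric) \emph{graphon} is a measurable function $W:[0,1]^2\to[0,1]$. Regard a matrix as a step function on $[0,1]^2$. Patterns $P_k$ with dimensions tending to infinity \emph{converge} to $W$ if, after their rows and columns are suitably permuted, $\iint_{S\times T}(P_k-W)\to0$ uniformly over measurable $S,T\subseteq[0,1]$.

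\section{Results}\label{resultsec}
The main theorem makes no assumption on the dimensions, the pattern or the noise level.
\begin{thm}\label{mainthm}
For every pattern $P$, every $r\ge1$ and every $\delta\ge0$,
\[
\sqrt{h(P,\delta)}\le\omega_r(P,\delta)\le 2^{r}e^{C\sqrt{r\log(2r)}}\sqrt{h(P,\delta)}.
\]
\end{thm}
For example, let $P$ be a square pattern with $D$ ones in each row and column, and second singular value $\sigma$. The expander mixing lemma gives $h(P)\le(\sigma/D)^2$. So for a Ramanujan pattern, exact data and fixed rank, the mean squared error is $O(1/D)$, however large the matrix is.

The next theorem shows that the factor $2^r$ is really there.
\begin{thm}\label{sharpthm}
For every sufficiently large $r$ and every rational $c\in(0,1/2]$, there are square patterns $P$ of arbitrarily large order such that
\[
h(P)\le\Bigl(\frac{1+c}{2}\Bigr)^{2r}e^{C\sqrt{r\log r}}\qquad\text{and}\qquad\omega_r(P,0)\ge\frac c5.
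\]
\end{thm}
Taking $c=1/r$, we see that the best constant in the upper bound of Theorem~\ref{mainthm} is $2^{r+O(\sqrt{r\log r})}$, whether or not noise is allowed. Taking $c$ small and fixed gives the last assertion of the following corollary. The other assertions are immediate from Theorem~\ref{mainthm}, and part (a) answers the first open problem of~\cite{chatterjee}.
\begin{cor}\label{exactcor}
Let $P_k$ be any sequence of patterns, and let $\ve>0$.
\begin{enumerate}
\item[(a)] For each fixed $r$, $\omega_r(P_k,0)\to0$ if and only if $h(P_k)\to0$.
\item[(b)] If $h(P_k)\to0$ and $r_k\le(\frac12-\ve)\log_2(1/h(P_k))$, then $\omega_{r_k}(P_k,0)\to0$. This becomes false if $\frac12-\ve$ is replaced by $\frac12+\ve$.
\end{enumerate}
\end{cor}
When the data are exact, the bound on the entries can be dropped, and most entries are recovered with no error at all. No incoherence or genericity is needed.
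\begin{thm}\label{suppthm}
If two matrices of rank at most $r$ agree on the entries revealed by $P$, then the fraction of entries at which they differ is at most $4^re^{C\sqrt{r\log(2r)}}h(P)$.
\end{thm}
By Theorem~\ref{sharpthm}, the base $4$ is optimal here.

We now pass to the limit in Theorem~\ref{mainthm}.
\begin{thm}\label{graphonthm}
A sequence of patterns $P_k$ admits stable recovery if and only if
\begin{equation}\label{stablecond}
\lim_{\delta\to0}\limsup_{k\to\infty}h(P_k,\delta)=0.
\end{equation}
If $P_k$ converges to a graphon $W$, this holds if and only if $\iint_{S\times T}W>0$ for all sets $S,T\subseteq[0,1]$ of positive measure.
\end{thm}
This condition on $W$ is strictly weaker than being nonzero almost everywhere, which is the criterion stated in~\cite[Theorem 2]{chatterjee}. To see this, let $O\subseteq\rr$ be an open dense set of measure less than $\ve$, and put $W(x,y):=1_O(x-y)$. Then $W$ vanishes outside a set of measure less than $\ve$. But if $S$ and $T$ have positive measure, then $1_S*1_{-T}$ is continuous, nonnegative and not identically zero, and so
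\[
\iint_{S\times T}W=\int_O1_S*1_{-T}>0.
\]
Since $W$ takes values in $\{0,1\}$, it is an $L^1$ limit of patterns.

The discrepancy comes from a quantifier. Definition~\ref{stabledef}, which is Definition~1 of~\cite{chatterjee}, lets $\delta$ depend on the rank bound $K$. The matrices used there for the `only if' direction have ranks that may grow as $\delta\to0$. What the proof in~\cite{chatterjee} establishes is that $W\ne0$ almost everywhere if and only if $\delta$ can be chosen independently of $K$. For the definition as stated, the criterion is that of Theorem~\ref{graphonthm}.

All of our upper bounds come from one fact of linear algebra: a matrix of low rank dominates, entry by entry, a matrix of rank one and comparable norm.
\begin{thm}\label{domthm}
For every matrix $X$ of rank at most $d$, there is a matrix $Y$ of rank at most one such that $|y_{ij}|\le|x_{ij}|$ for all $i,j$ and
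\[
\|X\|_F\le K_d\|Y\|_F,\qquad\text{where } K_d:=2^{d/2}e^{C\sqrt{d\log(2d)}}.
\]
\end{thm}
Theorem~\ref{domthm} is proved in Section~\ref{domproof}. Theorems~\ref{mainthm} and~\ref{graphonthm} are deduced in Section~\ref{mainproof}, and Theorem~\ref{suppthm} in Section~\ref{suppproof}. The proof of Theorem~\ref{sharpthm}, which is independent of these, takes up Sections~\ref{contproof} and~\ref{sharpproof}.

\section{Some related literature}\label{litsec}
Sufficient conditions for completion from a deterministic pattern, in terms of a spectral gap, were given by Heiman, Schechtman and Shraibman~\cite{hss14}, Bhojanapalli and Jain~\cite{bj14}, and Burnwal and Vidyasagar~\cite{bv19}. General patterns were treated by Lee, Mazumder, Song and Honorio~\cite{lmsh23}, and, with the error measured in a weighted norm adapted to the pattern, by Lee and Shraibman~\cite{ls13} and Foucart et al.~\cite{fnppw}. These results come with efficient algorithms, which ours do not. On the other hand, they do not characterize the patterns for which the unweighted error is small. The algebraic criteria of~\cite{ktt15, pbn16} concern generic matrices, whereas our bounds are for the worst case.

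The closest antecedent of Theorem~\ref{domthm} is a theorem of Alon, Pach, Pinchasi, Radoi\v ci\'c and Sharir~\cite{apprs}. Using the Yao--Yao partition, they showed that a matrix of rank $d$ has a rectangle of area at least $4^{-d-1}$ on which it is everywhere nonnegative or everywhere negative; see~\cite{bhkr26} for a recent extension. To reach the optimal constant we need area $2^{-d-o(d)}$, which Theorem~\ref{signthm} below obtains by a variational argument. The optimization over linear maps in that argument is borrowed from Barthe~\cite{barthe} and Forster~\cite{forster}. The idea of tilting two measures in the same direction was suggested by Eldan's stochastic localization~\cite{eldan} and the couplings in~\cite{cfm}.

Theorem~\ref{sharpthm} is a forbidden intersection theorem of the kind proved by Frankl and R\"odl~\cite{fr87}, with the sharp exponent. Its continuous counterpart is close to Witsenhausen's problem on spherical sets without orthogonal pairs, and to the double cap conjecture. For recent work on that problem see~\cite{cdmvz26, igpbf26}, and for the relation between measurable and non-measurable problems see~\cite{davies26}. We use none of these results, and claim no priority for the exponent in the measurable setting. Our passage to finite matrices combines the circle method with a standard energy increment argument. The circle method was applied to rectangles for integer point--line incidences by G\"o\"os, Harms, Richter and Sofronova~\cite{ghrs26}.

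\section{Open problems}\label{opensec}
The following questions are not settled here.
\begin{enumerate}
\item The estimator behind Theorem~\ref{mainthm} requires a search under a rank constraint. For fixed $r$, is there a polynomial time algorithm that succeeds whenever $h(P_k)\to0$?
\item Is the best constant in Theorem~\ref{mainthm} equal to $2^r$ up to a power of $r$?
\item For particular patterns, such as random ones, the factor $2^r$ is far too large. What governs the error when the rank is much larger than $\log(1/h(P))$?
\end{enumerate}

\section{Towards the proof of Theorem \ref{mainthm}}\label{domproof}
In this section we prove Theorem~\ref{domthm}. The main step is the following.
\begin{thm}\label{signthm}
Let $(u_i)$ and $(v_j)$ be finite families of unit vectors in $\rr^d$, and let $\mu$ and $\nu$ be probability vectors with positive entries such that $\sum_{i,j}\mu_i\nu_j\ip{u_i}{v_j}\ge\eta>0$. Then for every $\beta\in(0,1/6]$ there is a rectangle $S\times T$ on which $\ip{u_i}{v_j}>0$, with
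\[
\mu(S)\nu(T)\ge2^{-d}e^{-7\beta d}\eta^{30/\beta}(\beta/5)^{3/\beta}.
\]
\end{thm}
The plan is to change the weights and the coordinates until the average inner product exceeds $1/2$. For probability vectors $p,q$ and an invertible $d\times d$ matrix $M$, put
\[
x_i:=\frac{Mu_i}{|Mu_i|},\quad y_j:=\frac{M^{-T}v_j}{|M^{-T}v_j|},\quad a:=\sum_ip_ix_i,\quad b:=\sum_jq_jy_j,\quad\tau:=\ip ab.
\]
Note that $\ip{x_i}{y_j}$ has the same sign as $\ip{u_i}{v_j}$. The cost of changing the weights is measured by the R\'enyi divergences
\[
D_1(p):=\frac1\beta\log\sum_ip_i^{1+\beta}\mu_i^{-\beta},\qquad D_2(q):=\frac1\beta\log\sum_jq_j^{1+\beta}\nu_j^{-\beta},
\]
which are nonnegative by Jensen's inequality.

\begin{lmm}\label{varlmm}
In the setting of Theorem~\ref{signthm}, there are $p$, $q$ and $M$ such that $\tau\ge\frac12+\beta$ and
\[
D_1(p)+D_2(q)\le(\log2+7\beta)d+\frac{30}\beta\log\frac1\eta.
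\]
\end{lmm}
\begin{proof}
If $(p,q,M)=(\mu,\nu,I)$ gives $\tau\ge\frac12+\beta$, there is nothing to prove. Otherwise, let $\lambda:=(1+3\beta)d$ and $K:=30/\beta$, and define
\begin{align*}
\Phi(\tau)&:=-\lambda\log(1-\tau)+K\log\tau,\\
G(M)&:=\log\max\{\|M\|_{op},\|M^{-1}\|_{op}\}\ge0,\\
J(p,q,M)&:=\Phi(\tau)-D_1(p)-D_2(q)-G(M).
\end{align*}
On the set of triples with $0<\tau\le\frac12+\beta$, the function $J$ is continuous and has compact superlevel sets. Let $(p,q,M)$ be a maximizer. Since $J(p,q,M)\ge J(\mu,\nu,I)\ge K\log\eta$,
\[
D_1(p)+D_2(q)\le-\lambda\log(\tfrac12-\beta)+K\log(1/\eta).
\]
This gives the asserted bound, because $-\log(\frac12-\beta)\le\log2+3\beta$ and $(1+3\beta)(\log2+3\beta)\le\log2+7\beta$.

It remains to show that $\tau=\frac12+\beta$. Suppose not. Then $(p,q,M)$ is a local maximum of $J$ without the constraint on $\tau$, and $\tau<2/3$. Write $\Phi'$ for $\Phi'(\tau)=\lambda/(1-\tau)+K/\tau$, and let
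\[
\gamma:=\frac{1+\beta}{\beta\tau\Phi'}\le\frac{1+\beta}{\beta K}<\frac1{25}.
\]
Let $\tilde p$ and $\tilde q$ be the probability vectors proportional to $p_i^{1+\beta}\mu_i^{-\beta}$ and $q_j^{1+\beta}\nu_j^{-\beta}$. We write $\ee_p$ for averages with respect to $p$, and so on, and put
\[
\tilde a:=\ee_{\tilde p}\,x,\qquad\tilde b:=\ee_{\tilde q}\,y,\qquad V:=\sum_{i,j}p_iq_j\ip{x_i-a}{y_j-b}^2.
\]
We will derive incompatible lower and upper bounds for $V$.

\smallskip
\emph{Step 1: First variations.} Replace $p_i$ by $p_i(1+t\theta_i)$, where $\ee_p\theta=0$. The derivatives of $D_1$ at $t=0$ are
\begin{equation}\label{derivs}
\dot D_1=\frac{1+\beta}\beta\,\ee_{\tilde p}\theta,\qquad\ddot D_1=(1+\beta)\ee_{\tilde p}\theta^2-\beta\dot D_1^2.
\end{equation}
Taking $\theta=1_{\{i\}}-p_i$ in the equation $\dot J=0$, and doing the same for $q$, we get
\begin{equation}\label{first}
p_i(\ip{x_i}b-\tau)=\tau\gamma(\tilde p_i-p_i),\qquad q_j(\ip a{y_j}-\tau)=\tau\gamma(\tilde q_j-q_j).
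\end{equation}
Multiplying the first equation by $\ip{x_i}b$ and summing over $i$ gives $\ee_p(\ip xb-\tau)^2=\tau\gamma(\ip{\tilde a}b-\tau)$. Together with the analogous identity for $q$, this shows that
\begin{gather}
\ip{\tilde a}b\ge\tau,\qquad\ip a{\tilde b}\ge\tau,\label{tilted}\\
\ee_p(\ip xb-\tau)^2\le\tau\gamma,\qquad\ee_q(\ip ay-\tau)^2\le\tau\gamma.\label{variance}
\end{gather}

Next, replace $M$ by $e^{tH}M$ with $H$ symmetric. This changes $G$ by at most $|t|\|H\|_{op}$, and divides $\ip{x_i}{y_j}$ by $|e^{tH}x_i||e^{-tH}y_j|$. Maximality therefore implies
\[
\Phi'\,\bigl|\ee_p[\ip xb\,x^THx]-\ee_q[\ip ay\,y^THy]\bigr|\le\|H\|_{op}.
\]
Let $\Sigma_p:=\ee_p\,xx^T$ and $\Sigma_q:=\ee_q\,yy^T$, and define $\Sigma_{\tilde p}$ and $\Sigma_{\tilde q}$ likewise. All four are positive semidefinite with trace one. By~\eqref{first} and duality,
\[
\|(1-\gamma)(\Sigma_p-\Sigma_q)+\gamma(\Sigma_{\tilde p}-\Sigma_{\tilde q})\|_*\le\frac1{\tau\Phi'}\le\gamma,
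\]
and hence $\|\Sigma_p-\Sigma_q\|_*\le3\gamma/(1-\gamma)\le4\gamma$.

\smallskip
\emph{Step 2: A lower bound for $V$.} The Powers--St\o rmer inequality~\cite{ps70} states that $\|A^{1/2}-B^{1/2}\|_F^2\le\|A-B\|_*$ for positive semidefinite $A$ and $B$. Thus $\tr(\Sigma_p^{1/2}\Sigma_q^{1/2})\ge1-2\gamma$. The matrix with entries $\sqrt{p_iq_j}\ip{x_i}{y_j}$ has the same nonzero singular values as $\Sigma_p^{1/2}\Sigma_q^{1/2}$, so its nuclear norm is at least $1-2\gamma$. Split it into three matrices using the identity
\[
\ip xy=\ip{x-a}{y-b}+\frac{\ip xb\ip ay}\tau-\frac{(\ip xb-\tau)(\ip ay-\tau)}\tau.
\]
The first has rank at most $d$ and Frobenius norm $\sqrt V$, so its nuclear norm is at most $\sqrt{dV}$. The other two have rank at most one, and by~\eqref{variance} their nuclear norms are at most $\tau+\gamma$ and $\gamma$. Therefore
\begin{equation}\label{vlower}
\sqrt{dV}\ge1-\tau-4\gamma>0.
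\end{equation}

\smallskip
\emph{Step 3: An upper bound for $V$.} Replace $p_i$ by $p_i(1+t\theta_i)$ and $q_j$ by $q_j(1+t\psi_j)$ simultaneously, where $\ee_p\theta=\ee_q\psi=0$. Then $\ddot\tau=2\ip{\ee_p\theta x}{\ee_q\psi y}$ and $\Phi'\dot\tau=\dot D_1+\dot D_2$. Since $\Phi''\ge-K/\tau^2\ge-(\Phi')^2/K$,
\[
\Phi''\dot\tau^2\ge-\frac{(\dot D_1+\dot D_2)^2}K\ge-\frac\beta2(\dot D_1^2+\dot D_2^2).
\]
So by~\eqref{derivs}, the condition $\ddot J\le0$ gives
\[
\frac{2\Phi'}{1+\beta}\ip{\ee_p\theta x}{\ee_q\psi y}\le\ee_{\tilde p}\theta^2+\ee_{\tilde q}\psi^2-\frac{1+\beta}{2\beta}\bigl((\ee_{\tilde p}\theta)^2+(\ee_{\tilde q}\psi)^2\bigr).
\]
Take $\theta$ and $\psi$ to be the $l^{\textup{th}}$ coordinates of $x-a$ and $y-b$, and sum over $l$. The inner products on the left add up to $V$. Define $N,E\ge0$ by $N^2=|\tilde a|^2+|\tilde b|^2$ and $E^2=|\tilde a-a|^2+|\tilde b-b|^2$. Since $\ee_{\tilde p}|x-a|^2=1-|\tilde a|^2+|\tilde a-a|^2$ and $\frac{1+\beta}{2\beta}-1\ge\frac1{4\beta}$, we obtain
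\[
\frac{2\Phi'V}{1+\beta}\le2-N^2-\frac{E^2}{4\beta}.
\]
On the other hand, by~\eqref{tilted} and the Cauchy--Schwarz inequality,
\[
2\tau\le\ip{\tilde a}b+\ip a{\tilde b}\le N^2+NE\le(1+\beta)\Bigl(N^2+\frac{E^2}{4\beta}\Bigr).
\]
The last two displays give
\begin{equation}\label{vupper}
\Phi'V\le1+\beta-\tau.
\end{equation}

\smallskip
\emph{Step 4: The contradiction.} We have $K(1-\tau)>10/\beta>8(1+\beta)/\beta$. So by~\eqref{vlower},
\begin{align*}
\Phi'V&\ge\frac{1-\tau}d\bigl((1-\tau)\Phi'-8\gamma\Phi'\bigr)\\
&=\frac{1-\tau}d\biggl(\lambda+\frac{K(1-\tau)-8(1+\beta)/\beta}\tau\biggr)>(1-\tau)(1+3\beta)\ge1+\beta-\tau.
\end{align*}
This contradicts~\eqref{vupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signthm}]
Take $p$, $q$ and $M$ from Lemma~\ref{varlmm}. Then $|a+b|\ge2\sqrt\tau\ge\sqrt{2+4\beta}\ge\sqrt2+\beta$. Let $z:=(a+b)/|a+b|$, and
\[
S:=\{i:\ip{x_i-a}z>-\beta/2\},\qquad T:=\{j:\ip{y_j-b}z>-\beta/2\}.
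\]
On $S\times T$ we have $|x_i+y_j|\ge\ip{x_i+y_j}z>\sqrt2$, and hence $\ip{x_i}{y_j}>0$. Under $p$, the variable $\ip{x-a}z$ has mean zero and is at most $2$, so $p(S)\ge\beta/(4+\beta)\ge\beta/5$. By H\"older's inequality,
\[
\mu(S)\ge e^{-D_1(p)}p(S)^{(1+\beta)/\beta}.
\]
The same argument applies to $\nu(T)$. Multiply the two bounds and use $2(1+\beta)\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domthm}]
We may assume that $X$ has no zero row or column, and that its singular values $\sigma_1\ge\cdots\ge\sigma_d\ge0$ add up to $1$. In particular, $\|X\|_F\le1$. Splitting the singular values evenly between the two factors of the singular value decomposition, and normalizing the rows of each factor, we can write $x_{ij}=\sqrt{\mu_i\nu_j}\ip{u_i}{v_j}$ with unit vectors $u_i,v_j\in\rr^d$ and
\[
\sum_i\mu_iu_iu_i^T=\sum_j\nu_jv_jv_j^T=\operatorname{diag}(\sigma_1,\ldots,\sigma_d).
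\]
Taking traces shows that $\mu$ and $\nu$ are probability vectors. If $s_i$ and $t_j$ are the first coordinates of $u_i$ and $v_j$, then
\[
\sum_{i,j}\mu_i\nu_js_it_j\ip{u_i}{v_j}=\sigma_1^2\ge d^{-2}.
\]
The left side is bilinear in $s$ and $t$, whose entries lie in $[-1,1]$, so it is at least $d^{-2}$ for some choice of $s_i,t_j\in\{-1,1\}$. Changing the signs of rows and columns does not affect the theorem. So we may assume that $\sum\mu_i\nu_j\ip{u_i}{v_j}\ge2\eta$, where $\eta:=1/(2d^2)$.

The unit vectors $(u_i,\sqrt\eta)/\sqrt{1+\eta}$ and $(v_j,-\sqrt\eta)/\sqrt{1+\eta}$ in $\rr^{d+1}$ have average inner product at least $\eta/2$. Apply Theorem~\ref{signthm} to them, with $\beta=\min\{1/6,\sqrt{\log(2d)/d}\}$. We get a rectangle $S\times T$ on which $\ip{u_i}{v_j}>\eta$, with $\mu(S)\nu(T)\ge2^{-d}e^{-C\sqrt{d\log(2d)}}$. Let $y_{ij}:=\eta\sqrt{\mu_i\nu_j}$ on $S\times T$, and $y_{ij}:=0$ elsewhere. Then $Y$ has rank one, $|y_{ij}|\le|x_{ij}|$, and $\|Y\|_F^2=\eta^2\mu(S)\nu(T)$.
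\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{graphonthm}}\label{mainproof}
\begin{proof}[Proof of Theorem \ref{mainthm}]
For the lower bound, let $R$ attain the maximum defining $h:=h(P,\delta)$. Take $B=0$, and let $A$ be the indicator of $R$ multiplied by $\min\{1,\delta^2/a_P(R)\}^{1/2}$.

For the upper bound, let $A$ and $B$ be as in the definition of $\omega_r(P,\delta)$. Apply Theorem~\ref{domthm} to $X:=(A-B)/2$ with $d=2r$. The resulting matrix $Y$ satisfies $\|Y\|_\infty\le1$ and $\|Y\circ P\|_{\bar F}\le\delta$. Since its rank is at most one, $y_{ij}^2=f_ig_j$ for some $f_i,g_j\in[0,1]$. Let $s$ and $t$ be independent and uniform on $[0,1]$, and consider the random rectangle
\[
R:=\{i:f_i>s\}\times\{j:g_j>t\}.
\]
It contains $(i,j)$ with probability $y_{ij}^2$. Hence $\ee\,a(R)=\|Y\|_{\bar F}^2$ and $\ee\,a_P(R)\le\delta^2$.

If $\delta=0$, then $R$ is almost surely a hole, so $\|Y\|_{\bar F}^2\le h$. If $\delta>0$, every rectangle satisfies $a(R)\le h(1+a_P(R)/\delta^2)$, and taking expectations gives $\|Y\|_{\bar F}^2\le2h$. In both cases $\|A-B\|_{\bar F}\le2K_{2r}\sqrt{2h}$.
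\end{proof}

\begin{proof}[Proof of Theorem \ref{graphonthm}]
By scaling, Definition~\ref{stabledef} is equivalent to the statement that $\lim_{\delta\to0}\limsup_k\omega_r(P_k,\delta)=0$ for every $r$. By Theorem~\ref{mainthm}, this is equivalent to~\eqref{stablecond}.

Now let $P_k$ converge to $W$, with rows and columns already permuted. Suppose that $\iint_{S\times T}W=0$, where $S\times T$ has measure $\ve>0$. Approximating $S$ and $T$ by unions of grid intervals, we get rectangles $R_k$ with $a(R_k)\to\ve$ and $a_{P_k}(R_k)\to0$. Then $\liminf_kh(P_k,\delta)\ge\ve$ for every $\delta>0$, and~\eqref{stablecond} fails.

Conversely, if~\eqref{stablecond} fails, then along a subsequence there are rectangles $R_k$ with $a(R_k)\ge\ve>0$ and $a_{P_k}(R_k)\to0$. View $R_k$ as a subset $S_k\times T_k$ of $[0,1]^2$. Then $\iint_{S_k\times T_k}W\to0$. Along a further subsequence, $1_{S_k}$ and $1_{T_k}$ converge weakly in $L^2$ to nonnegative functions $f$ and $g$ with $\int f\int g\ge\ve$. The integral operator with kernel $W$ is compact, so $\iint f(x)g(y)W(x,y)\,dx\,dy=0$. Thus $W$ vanishes almost everywhere on $\{f>0\}\times\{g>0\}$, which has positive measure.
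\end{proof}

\section{Proof of Theorem \ref{suppthm}}\label{suppproof}
We use the following consequence of Barthe's theorem~\cite{barthe}; see also~\cite{hklm20}. Let $u_1,\ldots,u_N$ be nonzero vectors in $\rr^k$, and suppose that every subspace $E$ contains at most $N\dim(E)/k$ of them. Then there is an invertible $M$ such that
\begin{equation}\label{barthe}
\frac1N\sum_{i=1}^N\frac{\ip{Mu_i}z^2}{|Mu_i|^2}\ge\frac1{2k}\qquad\text{for every unit vector }z.
\end{equation}

Let $X\ne0$ be an $m\times n$ matrix of rank at most $d$, and suppose that every rectangle on which $X$ has no zero entry has at most $H$ elements. We will show that $X$ has at most $2d^3K_d^2H$ nonzero entries. The theorem follows on taking $X$ to be the difference of the two matrices, $d=2r$ and $H=mn\,h(P)$.

Let $I$ be the set of nonzero rows. Among the nonempty subsets $S$ of $I$, choose one that maximizes $|S|/k$, where $k$ is the dimension of the span of the rows in $S$. Comparison with $I$ gives $|S|\ge|I|/d$. Let $T$ be the set of columns that do not vanish identically on $S$. On $S\times T$ we can write $x_{ij}=\ip{u_i}{v_j}$ with nonzero $u_i,v_j\in\rr^k$. By the maximality of $S$, the $u_i$ satisfy the hypothesis above. With $M$ as in~\eqref{barthe}, the matrix
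\[
\tilde x_{ij}:=\frac{x_{ij}}{|Mu_i||M^{-T}v_j|},\qquad(i,j)\in S\times T,
\]
has rank at most $d$, entries in $[-1,1]$, and $\|\tilde X\|_F^2\ge|S||T|/(2d)$.

Apply Theorem~\ref{domthm} to $\tilde X$. The support of the resulting matrix $Y$ is a rectangle on which $X$ has no zero entry, so $\|Y\|_F^2\le H$. Hence $|S||T|\le2dK_d^2H$, and the columns in $T$ contain at most $|I||T|\le2d^2K_d^2H$ nonzero entries of $X$. Deleting these columns annihilates the rows in $S$, and therefore lowers the rank. After at most $d$ repetitions no nonzero entry is left. This proves Theorem~\ref{suppthm}.

\section{Towards the proof of Theorem \ref{sharpthm}}\label{contproof}
This section proves a continuous version of Theorem~\ref{sharpthm}. The idea is that the inner product of two well spread random vectors has a very smooth law. If that law vanishes near $0$, it must be negligible on a long interval, and this conflicts with a bound on its second moment.

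Throughout, $d$ is a sufficiently large even integer and $\bb$ is the closed unit ball of $\rr^d$. Put
\[
\ve_d:=\sqrt{\frac{\log d}d},\qquad\kappa:=\frac{d\vol(\bb)^{2/d}}{2\pi e},\qquad b_k:=\sqrt{\frac{k!\,d!}{(d-k)!}}.
\]
By Stirling's formula, $1-\ve_d\le\kappa\le1$. Integrals and norms on $\bb$ refer to the uniform probability measure.

\begin{lmm}\label{hylmm}
Let $0\le k\le d/2$ be an integer and $p:=d/(d-k)$. For all $\theta\in\rr$ and all complex $F,G\in L^p(\bb)$,
\[
|\kappa\theta|^k\biggl|\iint_{\bb\times\bb}F(u)G(v)e^{i\theta\ip uv}\biggr|\le b_k\|F\|_p\|G\|_p.
\]
\end{lmm}
\begin{proof}
We may assume that $k\ge1$ and $\theta\ne0$. Let $p'=d/k$ be the exponent conjugate to $p\in(1,2]$. Beckner's inequality~\cite{beckner} states that the Fourier transform with kernel $e(-\ip uv)$ maps $L^p(\rr^d)$ to $L^{p'}(\rr^d)$ with norm $(p^{1/p}/p'^{1/p'})^{d/2}$. By H\"older's inequality and a change of scale, the integral is at most $\|F\|_p\|G\|_p$ times
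\[
\biggl(\frac{p^{1/p}}{p'^{1/p'}}\biggr)^{d/2}\biggl(\frac{2\pi}{|\theta|}\biggr)^k\vol(\bb)^{-2k/d}
=|\kappa\theta|^{-k}\biggl(\frac{(k/e)^k(d/e)^d}{((d-k)/e)^{d-k}}\biggr)^{1/2}.
\]
The last factor is at most $b_k$, because $n!/(n/e)^n$ is at least $1$ and increases with $n$.
\end{proof}

\begin{lmm}\label{gaplmm}
Let $\rho$ be a finite positive measure on $\rr$ whose support is compact and does not contain $0$. Suppose that $\hat\rho(\theta):=\int e^{i\theta z}d\rho(z)$ satisfies $|\theta|^k|\hat\rho(\theta)|\le2b_k$ for all $\theta$ and all integers $0\le k\le d/2$. Then
\[
\rho(\{z:|z|\le1-6\ve_d\})\le1/d.
\]
\end{lmm}
\begin{proof}
Let $m:=d/2-1$, and consider the Bessel polynomial
\[
\Pi(y):=\sum_{k=0}^m\frac{(2m-k)!\,m!}{(2m)!\,k!\,(m-k)!}(2y)^k=\sum_{k=0}^m\frac{y^k}{k!}\prod_{j=0}^{k-1}\frac{2m-2j}{2m-j}.
\]
The classical formula for the modulus of a spherical Hankel function \cite[10.1.16 and 10.1.27]{as64} says that for real $\theta$,
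\[
|\Pi(i\theta)|^2=\sum_{k=0}^mc_k\theta^{2k},\qquad c_k:=\frac{(2m-k)!}{(2m)!\,k!}\cdot\frac{4^k\binom{2m-2k}{m-k}}{\binom{2m}m}.
\]
The second fraction is at most $2\sqrt m$. Therefore, for $k\le m$,
\[
c_kb_k^2\le2\sqrt m\,\frac{d(d-1)}{(d-k)(d-k-1)}\le8\sqrt d.
\]
Using the hypothesis for $k$ and for $k+1$, and the inequality $b_{k+1}\le db_k$, we get
\[
|\Pi(i\theta)\hat\rho(\theta)|^2\le Cd^{3/2}\min\{1,d^2/\theta^2\}.
\]
By Plancherel's theorem, the distribution $F:=\Pi(\partial_z)\rho$ is a function with $\|F\|_{L^2(\rr)}\le Cd^{5/4}$. Its support is contained in that of $\rho$.

Let $y>0$. Since $0$ is not in the support, there is a smooth test function that equals $e^{-yz}$ near the positive part of the support and vanishes near the negative part. Pairing it with $F$ gives
\[
\Pi(y)\int_0^\infty e^{-yz}d\rho(z)=\int_0^\infty e^{-yz}F(z)\,dz\le\frac{Cd^{5/4}}{\sqrt y}.
\]
Choose $y:=\lceil\sqrt{d\log d}\,\rceil$. Keeping only the term $k=y$ of $\Pi(y)$,
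\[
\Pi(y)\ge\frac{y^y}{y!}\prod_{j<y}\Bigl(1-\frac jm\Bigr)\ge\frac{e^{y-y^2/m}}{e\sqrt y}.
\]
Since $\ve_dy\ge\log d$ and $y^2/m\le3\log d$, it follows that
\[
\rho((0,1-6\ve_d])\le Cd^{5/4}e^{-6\ve_dy+y^2/m}\le Cd^{-7/4}.
\]
The negative half-line is handled by reflection.
\end{proof}

\begin{lmm}\label{momlmm}
Let $U$ and $V$ be independent random points of $\bb$, whose densities with respect to the uniform probability measure are at most $1/\alpha_1$ and $1/\alpha_2$. Then
\[
\ee\ip UV^2\le\bigl(1-(\alpha_1\alpha_2)^{1/d}\bigr)^2+C\ve_d.
\]
\end{lmm}
\begin{proof}
Let $\lambda_1\ge\cdots\ge\lambda_d$ be the eigenvalues of $\Sigma:=\ee UU^T$. Their sum is at most $1$. Let $k:=\lceil1/\ve_d\rceil$ and $L:=\lambda_1+\cdots+\lambda_k$. The differential entropy of $U$ is at least $\log(\alpha_1\vol(\bb))$, and at most the entropy $\frac12\log\det(2\pi e\Sigma)$ of a centered Gaussian with the same second moments. Combining this with the AM--GM inequality,
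\[
\alpha_1^2\kappa^d\le\det(d\Sigma)\le d^k\Bigl(\frac{d(1-L)}{d-k}\Bigr)^{d-k}\le(ed)^k(1-L)^{d-k}.
\]
Take $d^{\textup{th}}$ roots and use $(1-L)^{1-k/d}\le1-L+k/d$. This gives $L\le1-\alpha_1^{2/d}+C\ve_d$. Let primes denote the corresponding quantities for $V$. By von Neumann's trace inequality and the bound $\lambda_{k+1}\le1/k$,
\begin{align*}
\ee\ip UV^2=\tr(\Sigma\Sigma')&\le\sum_l\lambda_l\lambda_l'\le LL'+\frac1k\\
&\le(1-\alpha_1^{2/d})(1-\alpha_2^{2/d})+C\ve_d.
\end{align*}
Finally, $(1-x^2)(1-y^2)\le(1-xy)^2$ for all real $x,y$.
\end{proof}

Our patterns will be built from integer points, so holes can also arise from congruences. The main result of this section takes them into account. Let $\zz_Q:=\zz/Q\zz$, and let $\lambda_Q$ be the uniform probability measure on $\bb\times\zz_Q^d$.

\begin{thm}\label{contthm}
Let $Q\ge1$ and $0\le c\le1/2$. Let $(U,U',s,s')$ and $(V,V',t,t')$ be independent random elements of $\bb\times\zz_Q^d\times[0,c]\times\zz_Q$. Suppose that the laws of $(U,U')$ and $(V,V')$ are bounded by $\lambda_Q/\alpha_1$ and $\lambda_Q/\alpha_2$. Put
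\[
Z:=\ip UV+s-t\in\rr,\qquad Z':=\ip{U'}{V'}+s'-t'\in\zz_Q.
\]
If $\pp(Z'=0,\,|Z|<\delta)=0$ for some $\delta>0$, then
\[
w:=(\alpha_1\alpha_2)^{1/d}\le\frac{1+c}2+C\ve_d.
\]
\end{thm}
\begin{proof}
It suffices to treat the case $\frac12+\ve_d\le w\le\frac45$. Smaller values of $w$ need no proof. If $w>\frac45$, we can decrease $\alpha_1$ until $w=\frac45$, and the conclusion for that value is a contradiction when $d$ is large.

For $a\in\zz_Q$, let $\varphi_a(\theta):=\ee[e^{i\theta Z}e(aZ'/Q)]$. Conditioning on $(U,U')$ and $(V,V')$, we can write
\[
\varphi_a(\theta)=\iint F(u,u')G(v,v')\,e^{i\theta\ip uv}\,e(a\ip{u'}{v'}/Q)\,d\lambda_Q\,d\lambda_Q,
\]
where $F$ and $G$ depend on $a$ and $\theta$, have $L^1$ norms at most $1$, and are bounded by $1/\alpha_1$ and $1/\alpha_2$. In particular, $\|F\|_p\|G\|_p\le w^{-k}$ when $p=d/(d-k)$.

Let $0\le k\le d/2$. For $a=0$, average over $u'$ and $v'$ and apply Lemma~\ref{hylmm}. This gives
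\begin{equation}\label{zerofreq}
|\kappa w\theta|^k|\varphi_0(\theta)|\le b_k.
\end{equation}
Now let $a\ne0$, and let $q\ge2$ be the denominator of $a/Q$ in lowest terms. By orthogonality of characters, the kernel $e(a\ip{u'}{v'}/Q)$ has operator norm $q^{-d/2}$ on $L^2$ of the uniform probability measure on $\zz_Q^d$. By Lemma~\ref{hylmm} and the inequality $\|\cdot\|_p\le\|\cdot\|_2$, the kernel $e^{i\theta\ip uv}$ has operator norm at most $b_k|\kappa\theta|^{-k}$ on $L^2(\bb)$. These norms multiply under tensor products, and $\|F\|_2\|G\|_2\le w^{-d/2}$. At most $q$ values of $a$ have denominator $q$, so
\begin{equation}\label{otherfreq}
|\kappa w\theta|^k\sum_{a\ne0}|\varphi_a(\theta)|\le b_k\sum_{q\ge2}q(qw)^{-d/2}\le Cb_k(1+2\ve_d)^{-d/2}\le b_ke^{-\sqrt d}.
\end{equation}

Consider the measure $\rho:=Q\,\pp(Z'=0,\,Z\in\cdot\,)$, whose Fourier transform is $\sum_a\varphi_a$. By~\eqref{zerofreq} and~\eqref{otherfreq}, Lemma~\ref{gaplmm} applies to its image under $z\mapsto z/(\kappa w)$. Moreover, by~\eqref{otherfreq} with $k=0$ and $k=2$ and Fourier inversion, the difference between $\rho$ and the law of $Z$ has a density bounded by $Cde^{-\sqrt d}$. Therefore
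\[
\pp\bigl(|Z|\le\kappa w(1-6\ve_d)\bigr)\le2/d,
\]
and so $(\ee Z^2)^{1/2}\ge w-C\ve_d$. On the other hand, Lemma~\ref{momlmm} and the bounds $|s-t|\le c$ and $1-w\ge\frac15$ give $(\ee Z^2)^{1/2}\le c+1-w+C\ve_d$. Comparing the two estimates finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}\label{sharpproof}
Fix $r$ and $c$, and let $d:=2r-2$. Let $N$ tend to infinity through the factorials, and put $M:=cN^2$. Since $c$ is rational, $M$ is eventually an integer divisible by any given number. Define
\[
\Omega_N:=(\zz^d\cap N\bb)\times\{0,1,\ldots,M-1\}.
\]
For $x=(u,s)$ and $y=(v,t)$ in $\Omega_N$, let
\[
z(x,y):=\ip uv+s-t.
\]
Let $P_N$ be the pattern, with rows and columns indexed by $\Omega_N$, that reveals $(x,y)$ if and only if $z(x,y)=0$.

The matrices with entries
\[
a_{xy}:=\frac1{2N^2}\biggl(s+\sum_{l=1}^{r-1}u_lv_l\biggr),\qquad b_{xy}:=\frac1{2N^2}\biggl(t-\sum_{l=r}^{2r-2}u_lv_l\biggr)
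\]
have rank at most $r$ and entries in $[-1,1]$. Their difference is $z/(2N^2)$, so they agree on the revealed entries. The mean square of $z$ is at least the variance of $s-t$, which is $(M^2-1)/6$. Hence $\omega_r(P_N,0)\ge c/5$ for large $N$. It remains to prove that
\begin{equation}\label{goal}
h_0:=\limsup_{N\to\infty}h(P_N)\le64\Bigl(\frac{1+c}2+C\ve_d\Bigr)^d.
\end{equation}

For $f,g:\Omega_N\to[0,1]$, let
\[
\Lambda(f,g):=N^2\,\ee\bigl[f(x)g(y)1_{\{z(x,y)=0\}}\bigr],
\]
where $x$ and $y$ are independent and uniform on $\Omega_N$. Suppose that $Q=\ell!$ and that $Q^2$ divides $M$. A \emph{cell of level $\ell$} is a subset of $\Omega_N$ obtained by fixing $u$, the residue of $s$ modulo $Q$, and the integer $\lfloor Qs/M\rfloor$. It has the form
\begin{equation}\label{cell}
\{(u,s_0+Qk):0\le k<L\},\qquad L:=M/Q^2.
\end{equation}
The partitions into cells become finer as $\ell$ increases. Let $f^{(\ell)}$ be the function obtained by averaging $f$ over each cell of level $\ell$.

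\begin{lmm}\label{circlelmm}
If $\ell=\ell(N)\to\infty$ and $(\ell!)^2$ divides $M$, then $\Lambda(f^{(\ell)},g^{(\ell)})-\Lambda(f,g)\to0$, uniformly in $f$ and $g$.
\end{lmm}
\begin{proof}
We have $\Lambda(f,g)=N^2\int_{\rr/\zz}\psi(\xi)\,d\xi$, where $\psi(\xi):=\ee[f(x)g(y)e(\xi z(x,y))]$. By Dirichlet's theorem, for each $\xi$ we can fix a representation $\xi=a/q+\theta$ with $\gcd(a,q)=1$, $1\le q\le4N$ and $|\theta|\le1/(4qN)$. Let $D(\xi):=q(1+N^2|\theta|)\le5N$. We claim that
\begin{equation}\label{weyl}
|\psi(\xi)|\le C_dD(\xi)^{-d/2},
\end{equation}
where $C_d$ denotes a constant depending only on $d$.

Let $E$ be the complex matrix $(e(\xi jk))_{|j|,|k|\le N}$. For fixed $s$ and $t$, the sum over $u$ and $v$ is a bilinear form with matrix $E^{\otimes d}$. Hence $|\psi(\xi)|\le C_d(\|E\|_{op}/N)^d$. Majorizing the indicator of $|j|\le N$ by the Fej\'er weight $2(1-|j|/(2N))_+$ and applying Schur's test, we get
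\[
\|E\|_{op}^2\le CN\sum_{|k|\le2N}\min\{1,(N\|k\xi\|)^{-2}\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. Here $|k\theta|\le1/(2q)$. If $q\nmid k$, then $\|k\xi\|\ge\frac12\|ka/q\|$. Such terms contribute at most $Cq^2/N^2$ in each block of $q$ consecutive integers, and so at most $C$ in total. If $q\mid k$, then $\|k\xi\|=|k\theta|$, and such terms contribute at most $1+C\min\{N/q,1/(Nq|\theta|)\}$. The whole sum is therefore at most $CN/D(\xi)$, which proves~\eqref{weyl}.

Fix $K\ge1$. By~\eqref{weyl}, the set $\{D>K\}$ contributes at most
\[
\frac{C_d}K\sum_{q\ge1}q\int_\rr\bigl(q(1+|x|)\bigr)^{1-d/2}dx\le\frac{C_d}K
\]
to each of $\Lambda(f,g)$ and $\Lambda(f^{(\ell)},g^{(\ell)})$. The set $\{D\le K\}$ has measure at most $2K^3/N^2$. If $\xi$ lies in this set and $\ell\ge K$, then $q$ divides $\ell!$, so $e(\xi s)$ varies by at most $2\pi K/\ell!$ on each cell. Replacing $f,g$ by $f^{(\ell)},g^{(\ell)}$ therefore changes $\psi(\xi)$ by at most $CK/\ell!$. Altogether, the difference in the lemma is at most $C_d/K+CK^4/\ell!$. Let $N\to\infty$ and then $K\to\infty$.
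\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
We prove~\eqref{goal}, and may assume that $h_0>0$. Pass to a subsequence along which $P_N$ has a hole $S_N\times T_N$, where the densities of $S_N$ and $T_N$ in $\Omega_N$ tend to numbers $\alpha_1$ and $\alpha_2$ with $\alpha_1\alpha_2=h_0$. Let $f$ and $g$ be the indicators of $S_N$ and $T_N$, so that $\Lambda(f,g)=0$.

Along a further subsequence, the mean of $(f^{(\ell)})^2+(g^{(\ell)})^2$ has a limit $E_\ell$ for each $\ell$. These limits increase to some $E_\infty\le2$. Choose $\ell'=\ell'(N)\to\infty$ so slowly that cells of level $\ell'$ are defined and the same mean at level $\ell'$ tends to $E_\infty$. Write $\tilde f:=f^{(\ell')}$ and $\tilde g:=g^{(\ell')}$. By Lemma~\ref{circlelmm},
\begin{equation}\label{fewsol}
\Lambda(\tilde f,\tilde g)\to0.
\end{equation}
Now fix $\ell$ with $E_\infty-E_\ell<h_0^3/2560$, and let $Q=\ell!$ and $L=M/Q^2$. By orthogonality, for large $N$,
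\begin{equation}\label{energy}
\ee(\tilde f-f^{(\ell)})^2+\ee(\tilde g-g^{(\ell)})^2\le h_0^3/2560.
\end{equation}

Call a cell of level $\ell$ \emph{good for $f$} if $\tilde f\ge\alpha_1/8$ on at least nine tenths of it. The cells on which $f^{(\ell)}\ge\alpha_1/4$ have total density at least $3\alpha_1/4-o(1)$. If such a cell is not good, the mean of $(\tilde f-f^{(\ell)})^2$ over it is at least $\alpha_1^2/640$. By~\eqref{energy}, these exceptional cells have total density at most $\alpha_1/4$. Let $S_N'$ be the union of the first quarters of the good cells, that is, of their points with $k<L/4$ in~\eqref{cell}. Then $S_N'$ has density at least $\alpha_1/8-o(1)$. Define $T_N'$ in the same way from $g$ and $\alpha_2$.

Call a pair $(x,y)\in S_N'\times T_N'$ \emph{close} if $Q$ divides $z(x,y)$ and $|z(x,y)|\le QL/4$. On the product of the two cells containing a close pair, parametrized by $k$ and $k'$ as in~\eqref{cell}, we have $z=Q(k_0+k-k')$ for some integer $k_0$ with $|k_0|\le L/2$. So the equation $z=0$ has at least $L/2$ solutions there, no two in the same row or column. As both cells are good, at least $3L/10$ of these solutions satisfy $\tilde f\tilde g\ge h_0/64$. Each product of cells contains at most $L^2$ close pairs, and $L\le N^2$. Hence, by~\eqref{fewsol}, the number of close pairs is at most
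\begin{equation}\label{fewclose}
\frac{CL}{h_0}\sum_{z(x,y)=0}\tilde f(x)\tilde g(y)\le\frac C{h_0}\Lambda(\tilde f,\tilde g)\,|\Omega_N|^2=o(|\Omega_N|^2).
\end{equation}

Finally, choose $(u,s)$ and $(v,t)$ independently and uniformly from $S_N'$ and $T_N'$. Along a subsequence,
\[
(u/N,\ u\bmod Q,\ s/N^2,\ s\bmod Q)\quad\text{and}\quad(v/N,\ v\bmod Q,\ t/N^2,\ t\bmod Q)
\]
converge in law to independent random elements of $\bb\times\zz_Q^d\times[0,c]\times\zz_Q$. Under the uniform measure on $\Omega_N$, the law of $(u/N,u\bmod Q)$ tends to $\lambda_Q$. So the limits satisfy the density hypothesis of Theorem~\ref{contthm}, with $\alpha_1/8$ and $\alpha_2/8$ in place of $\alpha_1$ and $\alpha_2$. The event $\{Z'=0,\,|Z|<c/(4Q)\}$ is open, and $QL/4=cN^2/(4Q)$. By~\eqref{fewclose} and the portmanteau theorem, this event has probability zero. Theorem~\ref{contthm} now gives $(h_0/64)^{1/d}\le\frac{1+c}2+C\ve_d$, which is~\eqref{goal}.
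\end{proof}

\end{document}
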